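\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
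\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\title[Log plurigenera with a nef twist]{Invariance of log plurigenera twisted by a nef line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Consider a smooth family of compact K\"ahler manifolds $X_t$ with a relative simple normal crossings klt boundary $B_t$ such that $K_{X_t}+B_t$ is pseudoeffective. Let $\F$ be a line bundle on the family, and suppose that $F_0-m(K_{X_0}+B_0)$ is nef on the central fibre for some rational $m>1$. We prove that all sections of $F_0$ extend once $\F$ is corrected by a family of topologically trivial line bundles which is trivial on $X_0$. No correction is needed if $b_1(X_0)=0$, or if every $F_t$ has an effective multiple. This extends the Hu--Liu theorem on log plurigenera to nef twists, with no curvature condition on the total space. It proves Siu's conjecture on nef twisted plurigenera in degrees $m\ge2$ for non-uniruled fibres with $b_1=0$. Families of simply connected surfaces show that the result fails for $m=1$, for boundary coefficient one, and without pseudoeffectivity.
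\end{abstract}
\maketitle

\section{Introduction}
Next to his conjecture on the plurigenera of K\"ahler manifolds, Siu stated a second one: the numbers $h^0(X_t,mK_{X_t}+L_t)$ should be constant in a smooth family whenever the twist is nef \cite[Conjecture~0.5]{Siu}. Hu and Liu proved the first conjecture, with a boundary \cite{HL}. The second is false as it stands, since a nef bundle can move in $\Pic^0$. We show that for non-uniruled fibres and $m\ge2$ nothing else goes wrong.

Throughout, $p\colon\X\to S$ is a proper holomorphic submersion of connected complex manifolds with connected fibres $X_t$. The boundary $\cB$ has \emph{relative simple normal crossings}: its components are smooth over $S$ and are locally distinct coordinate hyperplanes in the fibre directions. We put $\cD=K_{\X/S}+\cB$ and write $B_t,D_t,F_t,\ldots$ for the restrictions of $\cB,\cD,\F,\ldots$ to $X_t$. Line bundles are written additively. A unitary character $\chi$ of the fundamental group is identified with its flat line bundle.

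\begin{theorem}\label{main}
Let $\cB$ have rational coefficients in $[0,1)$, let $\F$ be a line bundle on $\X$, and let $s\in S$. Suppose that $X_s$ is K\"ahler, $D_s$ is pseudoeffective, and
$$
 F_s-mD_s\ \text{ is nef for some rational } m>1 .
$$
Then, after replacing $S$ by a ball about $s$, the following hold.
\begin{enumerate}
\item There is a line bundle $\cP$ on $\X$, with $P_t\in\Pic^0(X_t)$ and $P_s$ trivial, such that for every unitary character $\chi$ the number
$$
 h^0(X_t,F_t+P_t+\chi)
$$
is constant for $t$ near $s$. Thus the direct image of $\F+\cP+\chi$ is locally free and compatible with base change near $s$, and all sections of $F_s+\chi$ extend to it.
\item If $b_1(X_s)=0$, or if $\kappa(X_t,F_t)\ge0$ for all $t$, then $\cP$ can be taken to be trivial.
\end{enumerate}
\end{theorem}

For twisted log plurigenera this reads as follows.

\begin{corollary}\label{plurigenera}
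Let all fibres be K\"ahler, let $\cB$ have real coefficients in $[0,1)$, and let $\cL$ be a line bundle which is nef on every fibre. Fix an integer $m\ge2$ such that $mK_{X_t}+\lfloor mB_t\rfloor$ is pseudoeffective for one $t$. If $b_1(X_t)=0$, or if $\kappa(X_t,L_t)\ge0$ for all $t$, then
$$
 h^0(X_t,mK_{X_t}+\lfloor mB_t\rfloor+L_t)
$$
does not depend on $t$.
\end{corollary}

By Ou's theorem \cite{Ou}, $K_{X_t}$ is pseudoeffective exactly when $X_t$ is not uniruled. So Siu's conjecture holds for $m\ge2$ on non-uniruled K\"ahler fibres with $b_1=0$.

The theorem of Hu and Liu \cite[Theorem~1.1]{HL} says that, for K\"ahler fibres and coefficients in $[0,1)$, every section of $mK_{X_t}+\lfloor mB_t\rfloor$ extends locally over the base. Apart from the degree $m=1$, which is Hodge theory, this is the case $\cL=0$ of Corollary~\ref{plurigenera}. We do not reprove it: our argument uses it to extend one nonzero log pluricanonical form.

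The earlier extension theorems for twisted pluricanonical forms ask for positivity of $\cL$ on the total space. For projective families, Siu treated smooth semipositive metrics \cite[Corollary~0.2]{Siu} and P\u aun treated singular ones \cite{Pau}. For K\"ahler total spaces the corresponding results are in \cite{LW} and \cite{Ext}. Li and Wang \cite{LiW} considered projective families with an abundant nef part. Theorem~\ref{main} imposes only a numerical condition on one fibre. As far as we know, it is new for projective families as well.

Our method is closer to work on fibred Calabi--Yau manifolds. Koll\'ar deformed elliptic fibrations \cite{Kol15}, and Matsushita deformed Lagrangian fibrations \cite{Mat}, building on Voisin \cite{Voi}. Bakker et al.\ \cite{BDF} showed that a semiample line bundle on a smooth variety with torsion canonical class stays semiample, up to homological equivalence, under small deformations. From this circle of work we take the idea of using a holomorphic volume form to turn an obstruction into a topological class.

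\smallskip
\noindent\textbf{Jump loci.}\enspace
Hu and Liu proved that the jump loci of log pluricanonical bundles are preserved by parallel transport \cite[Theorem~1.1]{HL2}. With a nef twist, the loci move by a single translation.

\begin{theorem}\label{jump}
Let $\cB$ have rational coefficients in $[0,1)$, and suppose that the hypotheses of Theorem~\ref{main} hold at every point of $S$. Identify the unitary characters of two fibres $X_s$ and $X_t$ along a path. Then there is a character $\chi_{st}$ such that
$$
 h^0(X_t,F_t+\chi+\chi_{st})=h^0(X_s,F_s+\chi)\qquad\text{for all }\chi .
$$
\end{theorem}

The correction $\cP$ cannot be omitted, as the Poincar\'e bundle of an elliptic curve shows \cite[Example~1.1]{BH}, \cite[\S1]{HL2}. The range of Theorem~\ref{main} is also sharp. Proposition~\ref{examples} gives projective families of simply connected surfaces in which $h^0$ jumps as soon as one allows $m=1$, or a boundary coefficient equal to one, or an adjoint that is not pseudoeffective. We do not know whether the K\"ahler hypothesis on $X_s$ can be weakened to membership of Fujiki's class $\mathcal C$.

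\smallskip
\noindent\textbf{Sketch of proof.}\enspace
Write $\F=\cD+(m-1)\cN$. By a cyclic covering argument (Lemma~\ref{cover}), it suffices to extend the sections of a high multiple of $N=\cN|_{X_s}$. If $F_s$ has an effective multiple, then $N$ is proportional to a klt adjoint on the central fibre. So it has a good minimal model $Y$ by Hacon--Wang, with Iitaka fibration $g\colon Y\to T$. The boundary of this adjoint need not deform, but the steps of the program do (Proposition~\ref{relmodels}).

The main point is Proposition~\ref{obstruction}: on $Y$, the obstruction to lifting a section $\tau$ by one more order equals $\tau\lambda$, for a class $\lambda\in H^1(Y,\cO_Y)$ independent of $\tau$. To prove this, we take a root $\sigma_t$ of a log pluricanonical form on the family and restrict it to the zero set of a smooth extension of $\tau$. The leading term of the restriction is the obstruction multiplied by a residue. Stokes' theorem shows that this class is invariant under the monodromy of the linear system. It is also orthogonal to all invariant classes, so it vanishes. We then absorb $\lambda$ into $\cP$, one order at a time.

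\section{The central MMP and its extension}\label{models}
We keep the hypotheses of Theorem~\ref{main} and take for $S$ a ball centred at $s=0$. It will be shrunk without further notice; in particular all fibres are K\"ahler. Put $X=X_0$, $n=\dim X$, and define $\Q$-line bundles
$$
 \cL=\F-m\cD,\qquad \cN=\cD+\mu\cL,\qquad \mu=\frac1{m-1}.
$$
Then $\F=\cD+(m-1)\cN$. The restrictions to $X$ are denoted by $B,D,F,L,N$. Thus $L$ is nef.

We call a $\Q$-line bundle \emph{$\Q$-effective} if a multiple has a nonzero section. \emph{Until the proof of Theorem~\ref{main} we assume that $F$ is $\Q$-effective.} A divisor is \emph{vertical} for a fibration if its support does not dominate the base. Line bundles are carried along bimeromorphic contractions as reflexive sheaves of rank one.

\begin{theorem}[Hacon--Wang {\cite[Theorem~1.1 and Corollary~1.2]{HW}}]\label{HW}
Let $(X,\Gamma)$ be a klt pair with rational boundary on a compact K\"ahler manifold, with $K_X+\Gamma$ pseudoeffective. Then finitely many $(K_X+\Gamma)$-flips and divisorial contractions lead to a compact K\"ahler klt pair $(Y,\Gamma_Y)$ with $K_Y+\Gamma_Y$ semiample. In particular $K_X+\Gamma$ is $\Q$-effective.
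\end{theorem}

The semiampleness rests on the K\"ahler abundance theorem quoted in \cite{HW}. The next lemma is a reduction of the kind used for generalised abundance in \cite{LP}.

\begin{lemma}\label{klt}
Suppose that $D$ and $D+\mu_0L$ are $\Q$-effective for some rational $\mu_0>0$. Then there is a rational klt boundary $\Gamma$ on $X$ such that $K_X+\Gamma$ is $\Q$-linearly equivalent to a positive multiple of $N=D+\mu L$.
\end{lemma}
\begin{proof}
Choose effective $E_0\sim_\Q D$ and $E_1\sim_\Q D+\mu_0L$, and a rational $\varepsilon>0$ with $(X,B+\varepsilon E_1)$ klt. Apply Theorem~\ref{HW} to $D'=D+\varepsilon E_1$. Let $a\colon W\to X$ and $b\colon W\to Y'$ resolve the map to the minimal model, and let $f\colon W\to T'$ be the Iitaka fibration. Then
$$
 a^*D'\sim_\Q f^*H+\Phi',
$$
where $H$ is ample and $\Phi'$ is effective and $b$-exceptional. Every effective divisor in this $\Q$-linear system is the sum of $\Phi'$ and a pullback from $T'$. This applies to $a^*(E_0+\varepsilon E_1)$. So the horizontal components of the nef divisor
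$$
 G=a^*(E_1-E_0)/\mu_0\sim_\Q a^*L
$$
are $b$-exceptional. By the negativity lemma, $G\le0$ over a dense Zariski open subset of $T'$. A nef divisor $\le0$ on a compact K\"ahler variety is zero. Applying this to a general fibre, we see that $G$ is vertical.

By flattening, we may replace $f$ by a bimeromorphic model which is equidimensional, with $T'$ smooth and projective and $W$ normal and K\"ahler. Now $H$ is nef and big. Let $G'$ be the smallest $\Q$-divisor on $T'$ with $f^*G'\ge G$. Suppose that $f^*G'-G$ has a component, lying over a prime divisor $Q$. By minimality, the fibre over a general point of $Q$ is not contained in the support of $f^*G'-G$. This fibre is connected, so one of its components meets the support without lying in it. On that component $G-f^*G'$ is nef, nonzero and $\le0$, which is impossible. Hence $G=f^*G'$, and $G'$ is nef.

Write $H\sim_\Q A+R$ with $A$ ample and $R\ge0$. For rational $\delta>0$, take a general effective $A_\delta\sim_\Q G'+\delta A$ with small coefficients. Then
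$$
 f^*A_\delta+\delta(f^*R+\Phi')
$$
is the pullback of an effective divisor $\Theta_\delta\sim_\Q L+\delta D'$ on $X$. For small $\delta$ the pair $(X,B+2\mu\Theta_\delta)$ is klt. Finally,
$$
 D+c\,\Theta_\delta\sim_\Q\bigl(1+c\delta(1+\varepsilon)\bigr)D+c(1+\delta\varepsilon\mu_0)L .
$$
This is a positive multiple of $N$ for $c=\mu/(1+\delta\varepsilon\mu_0-\delta\mu(1+\varepsilon))$, and $0<c<2\mu$ for small $\delta$. Take $\Gamma=B+c\,\Theta_\delta$.
\end{proof}

The lemma applies with $\mu_0=1/m$. Since $N$ is pseudoeffective, Theorem~\ref{HW} gives a finite $N$-MMP
\begin{equation}\label{mmp}
 X=V_0\dashrightarrow V_1\dashrightarrow\cdots\dashrightarrow V_l=Y
\end{equation}
with $N_Y$ semiample. Let $g\colon Y\to T$ be the contraction defined by $N_Y$. On a common resolution $a\colon W\to X$, $b\colon W\to Y$ we have
\begin{equation}\label{fixed}
 a^*N=b^*N_Y+\Phi,\qquad \Phi\ge0,\quad b_*\Phi=0 .
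\end{equation}
For divisible $q$, the fixed divisor of $|qN|$ is $qa_*\Phi$. It contains every divisor contracted by \eqref{mmp}.

Put $\cR=R^1g_*\cO_Y$. Since $Y$ has rational singularities, $H^1(Y,\cO_Y)=H^1(X,\cO_X)$, and $\cR$ depends only on the meromorphic map $X\dashrightarrow T$.

\begin{lemma}\label{Lambda}
The sheaf $\cR$ is torsion free, and there is a subspace $\Lambda\subset H^1(X,\cO_X)$ which maps isomorphically onto $H^0(T,\cR)$. If $G$ is an effective $\Q$-divisor on $X$ with $N-G$ nef, then the following hold.
\begin{enumerate}
\item The divisor $a^*G-\Phi$ is effective and vertical over $T$.
\item If $kG$ is integral, with $k>0$, then $\Lambda\to H^1(X,\cO_X(kG))$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $b$ is a log resolution. Write $K_W+\Gamma_W=b^*(K_Y+\Gamma_Y)+E$, where $E$ is integral, effective and exceptional, and $\Gamma_W$ is a klt boundary. Relative Kawamata--Viehweg vanishing gives $Rb_*\cO_W(E)=\cO_Y$, so $\cR=R^1(gb)_*\cO_W(E)$. Locally over $T$ we have $E\sim_\Q K_W+\Gamma_W$. The higher direct images of such a bundle under a proper surjection from a K\"ahler manifold are torsion free \cite{Tak,Fuj13}.

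Let $T'\to T$ be a projective resolution, and choose $W$ with a morphism $f\colon W\to T'$. Since $W$ is K\"ahler, $H^2(T',\cO_{T'})\to H^2(W,\cO_W)$ is injective. By the Leray sequence, $H^1(W,\cO_W)$ maps onto $H^0(T',R^1f_*\cO_W)$. A section of $\cR$ induces a section of $R^1f_*\cO_W$, so on a dense open subset of $T$ it agrees with the image of a class in $H^1(W,\cO_W)$. By torsion freeness they agree everywhere. Hence $\Lambda$ exists.

By \eqref{fixed}, the class $b^*N_Y-(a^*G-\Phi)$ is nef. Since $b_*(a^*G-\Phi)\ge0$, the negativity lemma gives $a^*G-\Phi\ge0$. On a general fibre over $T$ the negative of this divisor is nef, so it vanishes there. This proves (1).

Let $U\subset T$ be the complement of the image of $a^*G-\Phi$. Over $U$ the divisor $ka^*G$ is effective and $b$-exceptional, so $b_*\cO_W(ka^*G)=\cO_Y$ there. Therefore $H^1(Y_U,\cO_Y)$ injects into $H^1(W_U,\cO_W(ka^*G))$. An element of the kernel in (2) thus gives a section of $\cR$ vanishing on $U$, and so it is zero.
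\end{proof}

We fix $\Lambda$ from now on. For the purpose of extending the sections of $qN$, with $q$ divisible, we may assume that
\begin{equation}\label{normalized}
 (X,B)\text{ is canonical, and no component of $B$ is contracted by \eqref{mmp}.}
\end{equation}
Indeed, as in \cite[Lemma~2.1]{HL}, blowups of relative strata make the boundary components disjoint. They change $\cD$ by an effective exceptional divisor, and we pull back $\cL$. The central pair is now canonical.

Next let $B'=B\wedge a_*\Phi$ be the coefficientwise minimum, and subtract the corresponding divisor $\cB'$ from $\cB$. The new fixed divisor $a_*\Phi-B'$ has no component in common with $B-B'$. If $E_0\sim_\Q D$ is effective, then $E_0\ge B'$ by Lemma~\ref{Lambda}(1). So both $D-B'$ and $N-B'$ are $\Q$-effective. By Lemma~\ref{klt} with $\mu_0=\mu$, we can run the program for the new pair, and it satisfies \eqref{normalized}.

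Neither operation changes $H^0(X,qN)$, the map $X\dashrightarrow T$, or $\Lambda$. Multiplication by the equation of $q\cB'$ turns an extension for the new pair into one for the old pair.

The following proposition adapts \cite[Proposition~2.2]{HL} to a twist that is nef only on $X$. The underlying argument goes back to \cite{dFH,Kol21}; see also \cite[Theorem~7.7]{HX}.

\begin{proposition}\label{relmodels}
Suppose that $S=\Delta$ is a disc and that \eqref{normalized} holds. Then each $V_i$ is the central fibre of a proper flat family $\V_i\to\Delta$ whose total space has rational singularities. The map $X\dashrightarrow V_i$ is induced by a bimeromorphic contraction $\X\dashrightarrow\V_i$ with the following properties.
\begin{enumerate}
\item Its inverse is an isomorphism near the general point of every prime divisor of $V_i$.
\item The transform $\cN_i$ of $\cN$ is a $\Q$-line bundle. On a common resolution $\alpha\colon\W\to\X$, $\beta\colon\W\to\V_i$ we have
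$$
 \alpha^*\cN=\beta^*\cN_i+\cE_i,
$$
where $\cE_i$ is effective and $\beta$-exceptional. The restriction of $\cE_i$ to the strict transform of $X$ is exceptional over $V_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\V=\V_i$ has been constructed, and write $\cN_\V,\cE$ for $\cN_i,\cE_i$. By (2), $\cN_\V$ restricts to the transform $N_V$ of $N$ on $V=V_i$. Let $V\xrightarrow{h_0}Z\leftarrow V^+$ be the next step, with $V^+=Z$ in the divisorial case.

We have $R^1(h_0)_*\cO_V=0$. By \cite[Proposition~11.4.1]{KM}, $h_0$ therefore extends to a contraction $h\colon\V\to\Z$, where $\Z$ is flat over $\Delta$ with central fibre $Z$. The space $\Z$ is normal, and $h$ is an isomorphism near each point where $h_0$ is one. Relative ampleness is open, so $-\cN_\V$ is $h$-ample.

\emph{A local boundary.} Take $\W$ projective over $\Z$, let $W\subset\W$ be the strict transform of $X$, and write
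$$
 K_\W+W+\cB_\W=\alpha^*(K_\X+X+\cB).
$$
We work over a small Stein neighbourhood of a point of $Z$. Since $\W\to\Z$ is an isomorphism over the general point of $Z$, there is an effective divisor $R$, not containing $W$, with $-R$ relatively ample. The fibres of $\W\to\Z$ over $Z$ map into $X$, so $\alpha^*\cL$ is nef on them. Hence for rational $\varepsilon>0$ the class $\mu\alpha^*\cL-\varepsilon R$ is relatively ample over a smaller neighbourhood. Represent it by a general effective $\Q$-divisor $A$ with small coefficients, and put
$$
 \Xi=\cB_\W+A+\varepsilon R .
$$
For small $\varepsilon$ the pair $(\W,W+\Xi)$ is sub-plt, and
\begin{equation}\label{local-adjoint}
 K_\W+W+\Xi-\cE\sim_\Q\beta^*\cN_\V .
\end{equation}
The negative components of $\Xi$ are $\alpha$-exceptional, hence $\beta$-exceptional. So $(\V,V+\beta_*\Xi)$ is a plt pair whose adjoint is $\Q$-linearly equivalent to $\cN_\V$.

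\emph{The step on the total space.} The divisor $V$ is principal. By the existence of log canonical models for klt pairs under projective bimeromorphic morphisms \cite[Theorem~1.8]{Fuj}, $\cN_\V$ has an ample model $\V^+\to\Z$. It is a relative $\Proj$, so the local constructions glue. The map $\V\dashrightarrow\V^+$ extracts no divisor and is an isomorphism wherever $h$ is.

Choose $\W$ to dominate $\V^+$ as well, by a morphism $\gamma$. Then
$$
 \alpha^*\cN=\gamma^*\cN^++\cE^+,\qquad \cE^+\ge\cE,\quad \gamma_*\cE^+=0 .
$$
The central fibre $V'$ of $\V^+$ is reduced and irreducible. The analogue of \eqref{local-adjoint} for $\gamma$ shows that $(\V^+,V'+\gamma_*\Xi)$ is plt. Hence $V'$ is normal and $\V^+$ has rational singularities.

\emph{The central fibre.} Let $c\colon W\to V'$ be the induced map. We claim that $\cE^+|_W$ is $c$-exceptional. Let $P\subset W$ be a prime divisor which is not $c$-exceptional, and choose $\Xi$ near a point of its image in $Z$, with $P\not\subset A$. The different on $V'$ is effective, and it equals $c_*\bigl((\Xi-\cE^+)|_W\bigr)$. Letting $\varepsilon\to0$, we obtain
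$$
 0\le\operatorname{coeff}_P(\cE^+|_W)\le\operatorname{coeff}_P(\cB_\W|_W).
$$
The last number is minus the discrepancy of $P$ for $(X,B)$. By \eqref{normalized} it is at most zero unless $P$ is a component of $B$. In that case $P$ is never contracted, so $\X\dashrightarrow\V^+$ is an isomorphism at its general point, and $\cE^+$ vanishes there. This proves the claim.

On $W$, the pullback of $N_V$ is thus the sum of $c^*(\cN^+|_{V'})$ and the effective $c$-exceptional divisor $(\cE^+-\cE)|_W$. As $\cN^+|_{V'}$ is ample over $Z$, the space $V'$ is the ample model of $N_V$ over $Z$. So $V'=V^+$, and (1) and (2) hold for $\V_{i+1}=\V^+$.
\end{proof}

\section{Jet obstructions and invariant cycles}\label{obstructions}
We begin with a consequence of the global invariant cycle theorem.

\begin{lemma}\label{cycles}
Let $\hY$ be a compact K\"ahler manifold and $\Sigma$ a simple normal crossings divisor on it. Let $i\colon C\hookrightarrow\hY$ be a general member of a base point free linear system. Suppose that $\theta\in H^k(C,\C)$ has Gysin image $i_*\theta=0$, and that $\theta|_{C\setminus\Sigma}$ is the restriction of a class on $\hY\setminus\Sigma$. Then $\theta|_{C\setminus\Sigma}=0$.
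\end{lemma}
\begin{proof}
The smooth members transverse to all strata of $\Sigma$ form a topologically locally trivial family of pairs over a Zariski open subset of the linear system. Its monodromy acts on the cohomology of $C$ and of $C\setminus\Sigma$.

The total space of the whole linear system is a projective bundle over $\hY$. Its cohomology is generated by that of $\hY$ and by the hyperplane class of the linear system, which vanishes on $C$. By the global invariant cycle theorem \cite[Th\'eor\`eme~4.1.1]{Del}, the invariant classes on $C$ are therefore exactly the classes $i^*y$. The theorem holds for K\"ahler families with the same proof, by hard Lefschetz and the mixed Hodge theory of Zariski open subsets of compact K\"ahler manifolds \cite[Chapter~4]{PS}.

The Lefschetz decomposition for a K\"ahler class of $\hY$ gives a monodromy invariant polarization
$$
 \psi(x,x')=\int_Cx\wedge\ast x'
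$$
of the real Hodge structure $H^k(C)$. Here $\ast$ is an equivariant isomorphism onto the cohomology of complementary degree. Let $I\subset H^k(C)$ be the invariant part. If $x\in I$, then $\ast x=i^*y$ for some $y$, so $\psi(\theta,x)=\int_{\hY}i_*\theta\wedge y=0$.

Let $K$ be the kernel of $H^k(C)\to H^k(C\setminus\Sigma)$. Both $I$ and $K$ are Hodge substructures stable under monodromy, and $\psi$ is nondegenerate on every Hodge substructure. Write $\theta=\theta'+\theta''$ with $\theta'\in K$ and $\theta''\in K^\perp$. Restriction to $C\setminus\Sigma$ is equivariant and is injective on $K^\perp$, and by hypothesis it sends $\theta''$ to an invariant class. Hence $\theta''\in I\cap K^\perp$. For every $x\in I\cap K^\perp$ we have $\psi(\theta'',x)=\psi(\theta,x)=0$. So $\theta''=0$.
\end{proof}

For the rest of this section $S=\Delta$ has coordinate $t$, condition \eqref{normalized} holds, and $\Y=\V_l$. Fix a very ample line bundle $H$ on $T$ with $H^1(T,H)=0$, and put $M=g^*H$. The Leray sequence gives an injection
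\begin{equation}\label{leray}
 H^1(Y,M)\hookrightarrow H^0(T,\cR\otimes H).
\end{equation}
Let $\cM$ be any line bundle on $\Y$ restricting to $M$. The obstruction to lifting a section of $\cM$ from modulo $t^\ell$ to modulo $t^{\ell+1}$ is its image in $H^1(Y,M)$ under the connecting map of
$$
 0\longrightarrow M\xrightarrow{\ t^\ell\ }\cM/t^{\ell+1}\cM\longrightarrow\cM/t^\ell\cM\longrightarrow0 .
$$

\begin{proposition}\label{obstruction}
Let $\ell\ge1$, and suppose that every $\tau\in H^0(Y,M)$ lifts modulo $t^\ell$. Choose the lifts linearly in $\tau$, and let $o(\tau)\in H^1(Y,M)$ be their obstructions. Then there is $\lambda\in\Lambda$ such that $o(\tau)=\tau\lambda$ for all $\tau$.
\end{proposition}
\begin{proof}
If $T$ is a point, then $H^1(Y,M)=\tau\Lambda$ for $\tau\ne0$ and there is nothing to prove. So let $\dim T\ge1$.

\emph{Step 1. A volume form on a cover.} By Theorem~\ref{HW} and \cite[Theorem~1.1]{HL}, for some $r$ there is $u\in H^0(\X,r\cD)$ with $u|_X\ne0$. Put $G=\frac1r\Div(u|_X)$. Since $N-G\sim_\Q\mu L$ is nef, the transform $G_Y$ is vertical by Lemma~\ref{Lambda}(1). Let $T^\circ=T\setminus g(\Supp G_Y)$.

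Let $Y^\circ$ consist of the points outside $\Supp(B_Y+G_Y)$ near which $\Y\dashrightarrow\X$ is an isomorphism. By Proposition~\ref{relmodels}(1), the only prime divisors in $Y\setminus Y^\circ$ are the components of $B_Y+G_Y$. On a neighbourhood of $Y^\circ$ in $\Y$, the family is smooth and $u$ is a relative $r$-canonical form without zeros or poles. Its $r$-th roots define an \'etale cyclic cover $\widehat\Y^\circ$ of that neighbourhood, with a holomorphic relative volume form $\sigma$. We denote the restriction of $\sigma$ to the fibre over $t$ by $\sigma_t$.

Extend the cover of $Y^\circ$ to a finite cover of $Y$ and resolve equivariantly. We obtain a compact K\"ahler manifold $\pi\colon\hY\to Y$, possibly disconnected, on which $\Sigma=\pi^{-1}(Y\setminus Y^\circ)$ is a simple normal crossings divisor. Since $(X,B)$ is klt, $\sigma_0$ is square-integrable, so it is holomorphic on $\hY$.

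Put $\mathcal K=\pi_*\cO_{\hY}(K_{\hY}+\Sigma)$. We claim that
\begin{equation}\label{summand}
 \cO_Y\cdot\sigma_0\ \text{ is a direct summand of }\mathcal K\text{ over }g^{-1}(T^\circ).
\end{equation}
A local section of the eigensheaf containing $\sigma_0$ has the form $f\sigma_0$, where $f$ is meromorphic on $Y$ and holomorphic on $Y^\circ$. Along a component of $B_Y$ that meets $g^{-1}(T^\circ)$, with coefficient $e\in(0,1)$, the form $f\sigma_0$ is logarithmic only if $\operatorname{ord}f-e\ge-1$. This forces $\operatorname{ord}f\ge0$. So over $T^\circ$ the function $f$ has no polar divisor, and it is holomorphic by normality. This proves \eqref{summand}.

\emph{Step 2. The residue of the obstruction.} Let $\tau$ be general, and let $C\subset\hY$ be the smooth divisor of $\pi^*\tau$. The class $\sigma_0\pi^*o(\tau)\in H^1(\hY,K_{\hY}+C)$ has a residue
$$
 \theta\in H^1(C,K_C)\subset H^n(C,\C).
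$$
Up to a constant, the Gysin map on $H^1(C,K_C)$ is the connecting map of the residue sequence. Hence $i_*\theta=0$.

We check the other hypothesis of Lemma~\ref{cycles}. Let $c$ be a smooth $n$-cycle in $C\setminus\Sigma$ which bounds a chain in $\hY\setminus\Sigma$. We must show that $\int_c\theta=0$.

Near $Y^\circ$, glue local holomorphic representatives of the jet of $\tau$ by a partition of unity, and pull back to $\widehat\Y^\circ$. This gives a smooth section $\widetilde\tau$ of $\cM$ which equals $\tau$ on the central fibre and satisfies
$$
 \db\widetilde\tau=t^\ell\eta .
$$
Here $\eta$ is smooth, and its restriction $\eta_0$ to the central fibre represents $\pm\pi^*o(\tau)$ on $\hY\setminus\Sigma$. Near any compact part of the central fibre, the zero set of $\widetilde\tau$ is a real submanifold which is submersive over $\Delta$. Call its fibres $C_t$. Using lifts of the coordinate vector fields of $\Delta$ tangent to this submanifold, we transport $c$, and the chain it bounds, to the nearby fibres. We obtain cycles $c_t\subset C_t$ which bound in the fibre over $t$. Since $\sigma_t$ is closed,
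\begin{equation}\label{period}
 \int_{c_t}\sigma_t=0 .
\end{equation}

Along $C_t$ the fibrewise derivative of $\widetilde\tau$ is intrinsically defined, and equals $\partial\widetilde\tau+t^\ell\eta$. Near $c_t$ its first term has no zeros. So we can write $\sigma_t=\partial\widetilde\tau\wedge\rho_t$ there, where $\rho_t$ is an $(n-1,0)$-form with values in $-\cM$, depending smoothly on $t$. The derivative of $\widetilde\tau$ vanishes on vectors tangent to $C_t$. Therefore
$$
 \sigma_t|_{C_t}=-t^\ell\,(\eta\wedge\rho_t)|_{C_t}.
$$
Divide \eqref{period} by $t^\ell$ and let $t\to0$. We get $\int_c\eta_0\wedge\rho_0=0$.

On $C$ the form $\rho_0$ is the residue of $\sigma_0/\tau$. So $\eta_0\wedge\rho_0$ is a Dolbeault representative of $\pm\theta$ on $C\setminus\Sigma$. Two such representatives differ by $\db$ of an $(n-1,0)$-form, which is $d$-exact because $\dim C=n-1$. Thus $\int_c\theta=0$.

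Lemma~\ref{cycles}, applied on each component of $\hY$, now shows that $\theta$ vanishes in $H^n(C\setminus\Sigma,\C)$. By the degeneration of the logarithmic Hodge spectral sequence \cite{Del,PS}, $H^1(C,K_C+\Sigma|_C)$ is the subspace $F^{n-1}$ of this group. Hence $\theta$ vanishes in $H^1(C,K_C+\Sigma|_C)$. By the residue sequence,
\begin{equation}\label{divisible}
 \sigma_0\pi^*o(\tau)=\tau\xi\quad\text{in }H^1(\hY,K_{\hY}+\Sigma+C)
\end{equation}
for some $\xi\in H^1(\hY,K_{\hY}+\Sigma)$.

\emph{Step 3. Descent to $Y$.} The left side of \eqref{divisible} lies in the subspace $H^1(Y,\mathcal K\otimes M)$. So $\tau$ kills the image of $\xi$ in $H^0(Y,R^1\pi_*\cO_{\hY}(K_{\hY}+\Sigma))$. A general $\tau$ is a nonzerodivisor on this sheaf. Hence $\xi\in H^1(Y,\mathcal K)$, and \eqref{divisible} holds in $H^1(Y,\mathcal K\otimes M)$. By \eqref{summand}, the section of $\cR\otimes H$ defined by $o(\tau)$ is divisible by $\tau$ over $T^\circ$.

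Let $H_\tau\subset T$ be the hyperplane section given by $\tau$. As $\tau$ is general, $H_\tau\cap T^\circ$ is dense in $H_\tau$, and the torsion free sheaf $\cR$ has torsion free restriction to $H_\tau$ \cite[Corollary~1.1.14]{HuyL}. So our section vanishes on $H_\tau$, and is divisible by $\tau$ on all of $T$. By \eqref{leray} and the choice of $\Lambda$, we have $o(\tau)\in\tau\Lambda$ for general $\tau$.

Multiplication by any $\tau\ne0$ is injective on $\Lambda$, because $\cR$ is torsion free. So the spaces $\tau\Lambda\subset H^1(Y,M)$ form a vector bundle over the projective space of lines in $H^0(Y,M)$. By continuity, $o(\tau)=\tau\lambda(\tau)$ for all $\tau\ne0$, where $\lambda$ is a holomorphic map from this projective space to $\Lambda$. Such a map is constant.
\end{proof}

\section{Extension of sections}\label{extension}
We return to a ball $S$ of any dimension. The group $H^1(\X,\C)=H^1(X,\C)$ maps onto $H^1(X,\cO_X)$. So a basis of $\Lambda$ lifts to classes $e_1,\ldots,e_d\in H^1(\X,\cO_\X)$, and we use it to identify $\Lambda$ with $\C^d$. For a holomorphic map $z\colon S\to\Lambda$ with $z(0)=0$, put
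$$
 \cP_z=\exp\Bigl(\sum_jz_je_j\Bigr)\in\Pic(\X).
$$
This bundle is trivial on $X$ and lies in $\Pic^0$ on every fibre. Over a disc, the same formula defines a bundle on $\Y$, since $H^1(\Y,\cO_\Y)=H^1(\X,\cO_\X)$ by rationality of the singularities.

Suppose that $z=t^\ell\lambda+O(t^{\ell+1})$ on a disc. Then a line bundle $\G$ agrees with $\G+\cP_z$ modulo $t^\ell$. Consider a section modulo $t^\ell$ with central value $\tau$. Comparing transition functions, we see that its two obstructions are related, for a suitable sign convention, by
\begin{equation}\label{shift}
 o_{\G+\cP_z}=o_\G+\tau\lambda .
\end{equation}

\begin{proposition}\label{high}
There are an integer $q$, as divisible as we wish, and a holomorphic map $z\colon S\to\Lambda$ with $z(0)=0$, such that every section of $qN$ extends to a section of $q\cN+\cP_z$ near $X$.
\end{proposition}
\begin{proof}
We first make a general remark. Let $\G$ be a line bundle on one of our families, and twist it by $\exp(\sum z_je_j)$ over $S\times\Lambda$. Near the origin its cohomology is computed, compatibly with base change, by a complex of free modules whose differentials vanish at the origin \cite[Chapter~III]{BS}. Let $A(t,z)$ be the differential from degree zero to degree one. All central sections lift along a holomorphic or formal map $z(t)$ exactly when $A(t,z(t))=0$.

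By \eqref{shift}, the derivative of $A$ at the origin in a direction $\lambda\in\Lambda$ is multiplication by $\lambda$, up to sign. Suppose that this is nonzero for every $\lambda\ne0$. Then the implicit function theorem applies to $d$ suitable entries of $A$. Their common zeros form the graph of a holomorphic map $S\to\Lambda$, and any formal solution of $A=0$ lies on this graph.

Now let $S$ be a disc. We may assume \eqref{normalized}. Take $q$ so divisible that $\cM=q\cN_l$ is a line bundle on $\Y$ whose restriction is $g^*H$, with $H$ as in Section~\ref{obstructions}. Suppose that $z^{(\ell)}$ is a polynomial map for which all sections of $M$ lift to $\cM+\cP_{z^{(\ell)}}$ modulo $t^\ell$; we start with $z^{(1)}=0$. By Proposition~\ref{obstruction} their obstructions are $\tau\lambda$ for a single $\lambda\in\Lambda$. By \eqref{shift}, all sections lift modulo $t^{\ell+1}$ for
$$
 z^{(\ell+1)}=z^{(\ell)}-t^\ell\lambda .
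$$
The limit is a formal solution of $A(t,z(t))=0$. The remark applies on $\Y$, because $\cR$ is torsion free. So the limit $z(t)$ converges, and all sections of $M$ extend to $\cM+\cP_z$. Proposition~\ref{relmodels}(2) identifies the sections on $\Y$ and $Y$ with those on $\X$ and $X$, compatibly with restriction. This settles the case of a disc.

In general, each line through $0$ in $S$ admits some $q$ and some $z$. There are countably many $q$, so one $q$ works for a Zariski dense set of lines. The remark applies to $q\cN$ on $\X$, by Lemma~\ref{Lambda}(2) for $G=\frac1q\Div(\tau)$. Let $z(t)$ be the resulting graph. Then $A(t,z(t))$ vanishes on a Zariski dense set of lines through $0$. So all its homogeneous terms vanish, and $A(t,z(t))=0$.
\end{proof}

To pass from $qN$ to $F$ we use cyclic covers, as Levine did \cite{Lev}, together with the base change argument of Du Bois and Jarraud \cite{DJ}.

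\begin{lemma}\label{cover}
Let $S=\Delta$, let $\mathcal A$ be a line bundle on $\X$, and let $w\in H^0(\X,r\mathcal A)$ be nonzero on $X$. Let $\chi$ be a unitary character. If $v\in H^0(X,K_X+\mathcal A|_X+\chi)$ satisfies
$$
 \int_X|v|^2|w|^{-2/r}<\infty ,
$$
then $v$ extends to a section of $K_{\X/\Delta}+\mathcal A+\chi$ near $X$.
\end{lemma}
\begin{proof}
We may make a ramified base change of the disc, since an extension can be averaged over the Galois group. By semistable reduction \cite{KKMS}, we can then assume that the cyclic cover $y^r=w$ has a projective resolution $\W$ whose central fibre $W_0$ is reduced with simple normal crossings. Let $\varpi\colon\W\to\X$ and $f\colon\W\to\Delta$ be the projections. The strata of $W_0$ are projective over $X$, so they are K\"ahler.

Let $\mathbb L$ be the local system dual to $\chi$. The maps
$$
 H^j(W_0,\mathbb L)\longrightarrow H^j(W_0,\cO_{W_0}\otimes\mathbb L)
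$$
are onto. Indeed, antiholomorphic $\mathbb L$-valued forms on the strata are closed. They form a subcomplex of the Mayer--Vietoris complex for the left side, and by Hodge theory on the strata this subcomplex computes the right side.

These maps factor through the stalks $R^jf_*(\cO_\W\otimes\mathbb L)_0$. So these stalks have no $t$-torsion, and $h^n(W_t,\cO_{W_t}\otimes\mathbb L)$ is constant near $0$. By Serre duality $h^0(W_t,\omega_{W_t}+\chi)$ is constant as well. Hence all sections of $\omega_{W_0}+\chi$ extend.

The form $\varpi^*v/y$ is square-integrable, and so holomorphic, on the components of $W_0$ which dominate $X$. Extended by zero, it is a section of $\omega_{W_0}+\chi$. Let $\Omega$ be an extension to $\W$. Apply the trace map $\varpi_*K_\W\to K_\X$ to $\frac1r\,y\,\Omega$. The result is a section of $K_{\X/\Delta}+\mathcal A+\chi$. It restricts to $v$, because $\varpi$ is \'etale of degree $r$ over a general point of $X$.
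\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) If no $F+\chi$ is $\Q$-effective, take $\cP$ trivial and use upper semicontinuity. Otherwise we may twist $\F$ by a character and assume that $F$ is $\Q$-effective.

Take $q>m$ and $z$ as in Proposition~\ref{high}, and put $\cP=\cP_{(m-1)z/q}$. We use \eqref{fixed} for the original pair, with $a$ a log resolution. For a general $\tau\in H^0(X,qN)$ we have
$$
 a^*\Div(\tau)=q\Phi+C,
$$
where $C$ is smooth and transverse to the strata of the exceptional divisors and of the transform of $B$. Let $\widetilde\tau$ be an extension of $\tau$ to $q\cN+\cP_z$. Since $\F=\cD+(m-1)\cN$,
$$
 \mathcal A:=\F+\cP-K_{\X/S}\ \sim_\Q\ \Theta:=\cB+\frac{m-1}q\Div(\widetilde\tau).
$$
Choose $r$ and $w\in H^0(\X,r\mathcal A)$ with divisor $r\Theta$.

Let $v$ be a nonzero section of $F+\chi$, and put $G=\frac1m\Div(v)$. The class of $N-G$ is that of $(\mu-\frac1m)L$, which is nef. So $a^*\Div(v)\ge m\Phi$ by Lemma~\ref{Lambda}(1). On the other hand,
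$$
 a^*(\Theta|_X)=a^*B+(m-1)\Phi+\frac{m-1}q\,C .
$$
Since $(X,B)$ is klt and $(m-1)/q<1$, the integral $\int_X|v|^2|w|^{-2/r}$ is finite. By Lemma~\ref{cover}, $v$ extends over every line through $0$. So the analytic set
$$
 \{t\in S:\ h^0(X_t,F_t+P_t+\chi)\ge h^0(X,F+\chi)\}
$$
contains the germs of all these lines, and is a neighbourhood of $0$. Upper semicontinuity gives equality near $0$, and Grauert's theorem gives the remaining assertions.

(2) If $b_1(X)=0$, then $\Lambda=0$ and $\cP$ is trivial. Suppose instead that all $F_t$ are $\Q$-effective. Then no initial twist by a character is needed. By Baire's theorem and semicontinuity there is one $k$ with $h^0(X_t,kF_t)\ne0$ for all $t$. It suffices to show that $z$ vanishes on each line, so let $S=\Delta$. Then $k\F$ has a nonzero section. We use the following observation.

\smallskip
$(\ast)$ \emph{Let $y\colon\Delta\to\Lambda$ be holomorphic with $y(0)=0$. If all sections of $kF$ extend to one of the bundles $k\F$ and $k\F+\cP_y$, and the other has a nonzero section, then $y=0$.}
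\smallskip

Indeed, suppose that $y=t^\ell\lambda+O(t^{\ell+1})$ with $\lambda\ne0$. Let $v$ be the given section, divided by a power of $t$ so that $v|_X\ne0$. In a bundle to which all central sections extend, all jets extend too, by induction on their order. So the jet of $v$ modulo $t^\ell$ is unobstructed in both bundles. By \eqref{shift} we get $(v|_X)\lambda=0$. This contradicts Lemma~\ref{Lambda}(2) for $G=\frac1{km}\Div(v|_X)$.

The hypotheses of the theorem also hold for $k\F$ and $km$ in place of $\F$ and $m$. Apply part (1), and then $(\ast)$, to these data. It follows that all sections of $kF$ extend to $k\F$. The same is true for every multiple of $k$.

By \cite[Theorem~1.1]{HL}, a multiple of $\cD$ has a nonzero section $u$. For divisible $k$, a product of powers of $u$ and $\widetilde\tau$ is a nonzero section of $k\F+k\cP$. Now $(\ast)$, for the original data, gives $z=0$.
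\end{proof}

\begin{proof}[Proof of Corollary~\ref{plurigenera}]
Replace $\cB$ by $\lfloor m\cB\rfloor/m$ and put $\F=m\cD+\cL$. By Theorem~\ref{HW} and \cite[Theorem~1.1]{HL}, every $D_t$ is $\Q$-effective. If every $L_t$ is $\Q$-effective, then so is every $F_t$. In both cases Theorem~\ref{main}(2) applies at each point of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jump}]
It is enough to treat $t$ in a small ball about $s$. If $h^0(X_s,F_s+\chi)=0$ for all $\chi$, the same holds on nearby fibres, by semicontinuity and compactness of the group of unitary characters.

Otherwise choose $\chi_0$ with $h^0(X_s,F_s+\chi_0)\ne0$, and take $\cP$ from Theorem~\ref{main}(1). Then $\F'=\F+\cP+\chi_0$ has sections on all fibres over a ball about $s$. By Theorem~\ref{main}(2) at each point of this ball, $h^0(X_t,F'_t+\chi)$ is constant there for every $\chi$. Take for $\chi_{st}$ the unitary character of $P_t\in\Pic^0(X_t)$.
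\end{proof}

\appendix
\section{Families where the twisted plurigenera jump}
The fibres below have $\Pic^0=0$, so no correction $\cP$ can remove the jumps. The surfaces in (2) and (3) are classical.

\begin{proposition}\label{examples}
In each of the following cases there are a smooth projective family of simply connected surfaces over a disc and a line bundle $\cL$, nef on every fibre, such that $h^0(X_t,m(K_{X_t}+B_t)+L_t)$ jumps at $t=0$.
\begin{enumerate}
\item $m=1$, $\cB=0$, and $K_{X_t}$ is effective.
\item $m\ge1$ is any integer, $\cB=0$, and $X_t$ is rational.
\item $m\ge1$ is any integer, $\cB$ is reduced and smooth over the disc, and $K_{X_t}+B_t\sim0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $Z\subset\mathbf P^3$ be a smooth quartic and $C$ a smooth plane section. A general line in that plane meets $Z$ in four points $x_1,\ldots,x_4\in C$. Move $x_1$ along $C$, keep the others fixed, and let $X_t$ be the blowup of the four points. Then $K_{X_t}$ is the sum of the exceptional curves. The strict transform $C_t$ is irreducible with $C_t^2=0$, so $L_t=2C_t$ is nef. The sections of $K_{X_t}+L_t$ are the quadrics through the four points. For $t=0$ the points are collinear and impose three conditions. For small $t\ne0$ they impose four. So $h^0$ drops from $7$ to $6$.

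(2), (3) Let $x_1,\ldots,x_9$ be the transverse intersection of a smooth plane cubic $C$ with another cubic. Move $x_1$ along $C$, and let $X_t$ be the blowup of $\mathbf P^2$ at the nine points. The strict transform $C_t\in|-K_{X_t}|$ is nef. Its normal bundle is $\cO_C(x_1-x_1(t))$, which is trivial only for $t=0$. Since $H^1(X_t,\cO_{X_t})=0$, we have $h^0(X_0,C_0)=2$ and $h^0(X_t,C_t)=1$ for $t\ne0$. For (2) take $L_t=(m+1)C_t$, and for (3) take $B_t=L_t=C_t$. In both cases $m(K_{X_t}+B_t)+L_t\sim C_t$.
\end{proof}

\end{document}
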